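\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\gm}{{\operatorname{gm}}}
\newcommand{\near}{{\operatorname{near}}}
\newcommand{\sss}{{\operatorname{ss}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Spec}{\operatorname{Spec}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
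\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Nearby $L$-functions without motivic sheaves]{Nearby $L$-functions of Voevodsky motives without motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kahn's theorem on the $L$-function of a geometric motive over a global field. Motives over a base, their six operations and motivic nearby cycles are replaced by one explicit Lefschetz formula, for Frobenius composed with a correspondence on a semistable scheme. This formula yields the required independence of $l$, originally due to T.~Saito, without weight spectral sequences.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a global field and $v$ a finite place of $K$. Serre \cite{serre} builds the local factor at $v$ of a smooth projective variety from the invariants of the inertia group $I_v$ in $l$-adic cohomology. The rationality of this factor is stated there as a conjecture, and the construction does not respect exact sequences. Kahn \cite{kahn} showed that both difficulties disappear for a slightly different factor, defined on the whole of Voevodsky's category $\DM_\gm(K,\Q)$.

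This factor is easy to write down. A motive $M$ has an $l$-adic Euler characteristic $R_l(M)$, which is a virtual Galois representation (\S\ref{s3.1}). Restrict it to a decomposition group at $v$, semi-simplify, and take $I_v$-invariants. Call the result $\Upsilon_vR_l(M)$ and, for $l\nmid N(v)$, put
\begin{equation}\label{eq0}
L_v^\near(M,s)=\det\bigl(1-N(v)^{-s}\phi_v\mid \Upsilon_vR_l(M)\bigr)^{-1},
\end{equation}
where $\phi_v$ is the geometric Frobenius and $N(v)$ is the order of the residue field. We prove the main theorem of \cite{kahn} starting from this formula.

\begin{main}[Kahn]
Let $M\in \DM_\gm(K,\Q)$.
\begin{description}
\item[Euler decomposition] Each $L_v^\near(M,s)$ is an $N(v)$-Euler factor, independent of $l$. Thus $L^\near(M,s)=\prod_vL_v^\near(M,s)$ is a Dirichlet series with rational coefficients.
\item[Convergence] This series converges absolutely in a right half-plane.
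\item[Multiplicativity] The function $M\mapsto L^\near(M,s)$ is multiplicative on exact triangles.
\item[Tate twists] $L^\near(M(1),s)=L^\near(M,s+1)$.
\item[Inductivity] For a finite extension $f:\Spec K'\to\Spec K$ and a motive $M'$ over $K'$, we have $L^\near(f_!M',s)=L^\near(M',s)$.
\item[Normalisation] If a Chow motive $N$ has good reduction $N_v$ at $v$, then $L_v^\near(\Phi(N)^*,s)=\zeta(N_v,s)$. In particular, $L_v^\near(M(X)^*,s)=\zeta(X_v,s)$ for a smooth projective $X$ with good reduction $X_v$.
\item[Rationality and functional equation] If $K$ is a function field with field of constants $\F_q$, then $L^\near(M,s)$ is a $q$-Euler factor and
\[L^\near(M^*,1-s)=A\,(-q^{-s})^B\,L^\near(M,s),\]
with $A\in\Q^*$ and $B\in\Z$ given explicitly in Theorem \ref{t4.1}.
\item[Archimedean primes] At each infinite place $v$ there is a factor $\Gamma_v(M,s)$, multiplicative on exact triangles, which for $M=M(X)^*$ with $X$ smooth projective is the alternating product of Serre's gamma factors.
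\end{description}
\end{main}

The difficulty is the rationality of \eqref{eq0} at the bad places. In \cite{kahn} it comes from a theory of zeta functions of motives over schemes of finite type over $\Z$, which rests on Ayoub's six operations, his motivic nearby cycles and his realisation functor. It could also be deduced from Saito's theorem \cite[Th.~0.1]{saito} on traces of correspondences composed with elements of the Weil group. Saito's proof constructs the weight spectral sequence by means of perverse sheaves, and then establishes its compatibility with pull-backs, push-forwards and Chern classes.

We use neither theory. The traces in question are computed directly as intersection numbers (Theorem \ref{t1.2}). Apart from its formal properties, all we need to know about $\DM_\gm(K,\Q)$ is Bondarko's computation of its Grothendieck group.

\subsection*{Strategy}
After an alteration we are dealing with a semistable scheme $\sX$ and a Galois conjugate $\sX'$. A correspondence extends to a regular blow-up $W$ of $\sX\times\sX'$. By the K\"unneth formula, its trace against Frobenius only depends on its restriction to the inverse image $Z\subset W$ of the graph of Frobenius. As $Z$ has the same dimension as the graph, the trace is a linear combination of intersection numbers with the components of $Z$. The coefficients, \emph{a priori} $l$-adic, are then read off from the plane curve $v(u-v^{Q-1})=0$.

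This occupies Section \ref{s1}. Sections \ref{s2} and \ref{s3} deduce the Main Theorem, except for the assertions on function fields. These follow in Section \ref{s4} from Grothendieck's trace formula and Poincar\'e duality on a curve. Section \ref{s5}, on which nothing else depends, checks that \eqref{eq0} is the function constructed in \cite{kahn}.

\subsection*{Sources}
Formula \eqref{eq0} appears in \cite[Rem.~9.9]{kahn} as a consequence of the motivic construction, together with the argument for our Lemma \ref{l2.2}~b). Kahn traces the idea to Grothendieck; it is also the semi-simple local factor of Rapoport \cite{rap}. The use of Bondarko's theorem, notably for the gamma factors, follows \cite{kahn}, and the duality argument of Section \ref{s4} is the classical one of Grothendieck.

The reduction by alterations, the blow-up $W$ and the extension of cycles by the Chern character are taken from Saito \cite{saito}. The closest relative of Theorem \ref{t1.2} known to us is the logarithmic Lefschetz formula of Kato and Saito \cite[\S1.4]{ks}, in which an isomorphism of logarithmic special fibres takes the place of Frobenius. Graphs of Frobenius in blown-up products go back to Pink \cite{pink}; see also \cite{var}. What we add is Theorem \ref{t1.2} and its proof.

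\subsection*{Conventions and notation}
A \emph{Weil $q$-number} is an algebraic number whose complex absolute values all equal $q^{i/2}$, for one integer $i$. A \emph{$q$-Euler factor} is an element of $\Q(t)$, $t=q^{-s}$, whose zeroes and poles are Weil $q$-numbers.

For a field $F$ with algebraic closure $\bar F$ we put $G_F=\operatorname{Aut}(\bar F/F)$, and $H^*(X)=H^*(X_{\bar F},\Q_l)$ for an $F$-variety $X$. We write $K_l(F)$ for the Grothendieck group of continuous finite-dimensional $\Q_l$-representations of $G_F$. Classes and traces of graded spaces are alternating sums. Correspondences have rational coefficients. Chow motives are covariant, and $\Phi:\Chow(F,\Q)\to\DM_\gm(F,\Q)$ is Voevodsky's $\otimes$-functor \cite{voe}.

\numberwithin{equation}{section}

\section{A trace formula for semistable schemes}\label{s1}

\subsection{The graph of Frobenius}\label{s1.1}
Let $F$ be a local field with residue field $k=\F_q$, and let $l\nmid q$. We say that $\sigma\in G_F$ has \emph{degree $n$} if it induces the $n$-th power of the geometric Frobenius on $\bar k$. Fix such a $\sigma$, with $n>0$, and put $Q=q^n$.

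Let $F'/F$ be a finite normal extension. Let $O$ be the ring of integers of its maximal unramified extension, and $\pi$ a uniformiser. The ring $O$ is stable under $\sigma$.

Let $\sX$ be a projective, strictly semistable $O$-scheme of relative dimension $d$, with generic fibre $X$ and special fibre $Y$. Thus every closed point $y\in Y$ has an open neighbourhood which is \'etale over
\begin{equation}\label{eq1.1}
T_r\times\mathbf{A}^{d-r},\qquad T_r=\Spec O[x_0,\dots,x_r]/(x_0\cdots x_r-\pi).
\end{equation}
We may assume that the $x_i$ and the coordinates $t_1,\dots,t_{d-r}$ of $\mathbf{A}^{d-r}$ vanish at $y$. Order the irreducible components $Y_1,Y_2,\dots$ of $Y$, and always number the $x_i$ according to this order. A \emph{stratum} $S$ of \emph{depth} $r(S)=r$ is a connected component of the set of points lying on exactly $r+1$ of the $Y_i$. It is smooth of dimension $d-r$.

A prime will denote base change by $\sigma^{-1}:O\to O$, so we have $\sX',X',Y',Y'_i$. The projection $w:X'_{\bar F}\to X_{\bar F}$ is an isomorphism of schemes, and we write
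\[\sigma=(w^*)^{-1}:H^*(X')\to H^*(X).\]
For a variety defined over $F$, this construction gives the usual action of $\sigma$.

Since $\sigma^{-1}$ induces $a\mapsto a^Q$ on $\bar k$, we have the relative Frobenius $\Fr:Y\to Y'$. Let $x'_i$ be the conjugate of $x_i$, with $x'_r$ rescaled by a unit of $O$ so that $x'_0\cdots x'_r=\pi$. Then
\begin{equation}\label{eq1.2}
\Fr^*x'_i=\epsilon_ix_i^Q,\qquad \epsilon_i\in\bar k^*.
\end{equation}

\subsection{A blow-up of the product}
As in \cite[Lemma 1.9]{saito}, let $\rho:W\to\sX\times_O\sX'$ be the blow-up of the product of the ideals of all the subschemes
\[(Y_1\cup\dots\cup Y_i)\times(Y'_1\cup\dots\cup Y'_j).\]
It does not change the generic fibre. Let $Z\subset W$ be the inverse image of the graph of $\Fr$; it is proper over $Y$.

\begin{lemma}\label{l1.1}
a) The scheme $W$ is regular.\\
b) We have $\dim Z=d$. For each stratum $S$, exactly one $d$-dimensional component $Z_S$ of $Z$ has its generic point over $S$. If $r(S)=0$, then $Z\to Y$ is an isomorphism over $S$.\\
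c) Let $S$ have depth $r>0$. There are a stratum $S_1$ of depth $r-1$, a closed point $z\in Z$, and functions $g_1,\dots,g_d$ on a neighbourhood $U$ of $z$ in $W$, such that:
\begin{itemize}
\item $g_1$ is invertible on the generic fibre of $U$;
\item $Z_S$ and $Z_{S_1}$ are the only components of $Z$ through $z$, and both are smooth at $z$;
\item $z$ is the only common zero of the $g_i$ on $Z\cap U$, and it has multiplicity $1$ on $Z_S$ and $Q-1$ on $Z_{S_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Locally, $\rho$ is a smooth base change of the blow-up of $T_r\times_OT_{r'}$ in the product of the ideals $(a_i,b_j)$, where
\[a_i=x_0\cdots x_{i-1}\quad(1\le i\le r),\qquad b_j=x'_0\cdots x'_{j-1}\quad(1\le j\le r').\]
In a local ring of this blow-up, the $a_i$ and $b_j$ are totally ordered by divisibility. So it is covered by charts indexed by the shuffles $(m_1,\dots,m_{r+r'})$ of the two sequences, the chart being the locus where each $m_e$ divides the next. Put $m_0=1$ and $m_{r+r'+1}=\pi$. The ring of the chart is generated by the quotients $z_e=m_{e+1}/m_e$, whose product is $\pi$. For dimension reasons there is no other relation. Hence the chart is isomorphic to $T_{r+r'}$, which is regular.

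b) Along the graph of $\Fr$ we have $r'=r$. In the chart of the shuffle $(a_1,b_1,\dots,a_r,b_r)$, rename the coordinates $z_e$ as $v_0,u_1,v_1,\dots,u_r,v_r$. With $u_0=u_{r+1}=1$, we have
\begin{equation}\label{eq1.3}
u_i=b_i/a_i,\qquad x_i=u_iv_i,\qquad x'_i=v_iu_{i+1}.
\end{equation}

Let $P$ be the fibre of the blow-up of $T_r\times_OT_r$ over the point $x=x'=0$. Over a stratum $S$ of depth $r$, the scheme $Z$ is Zariski locally $S\times P$. If $r=0$, then $P$ is a point. It therefore suffices to show that $P$ contains an open copy of $\G_m^r$ whose complement has dimension $<r$.

In any chart, $x_0,\dots,x_r$ are the products over $r+1$ consecutive blocks of the $2r+1$ coordinates $z_e$, and the same is true of $x'_0,\dots,x'_r$. Hence at least $r+1$ coordinates vanish at each point of $P$. The points where at least $r+2$ vanish form a set of dimension $<r$. At any other point, each block contains exactly one vanishing coordinate. Then $a_i$ and $b_i$ both involve precisely the first $i$ vanishing coordinates, so all the $b_i/a_i$ are units. The open subset of $P$ where they are units lies in the chart \eqref{eq1.3}, where it is $\{v_i=0,\ u_i\ne0\}\simeq\G_m^r$.

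c) Choose a closed point $y\in S$ and coordinates \eqref{eq1.1} at $y$. By \eqref{eq1.2}, the part of $Z$ in the chart \eqref{eq1.3} is \'etale over the subscheme of $T_{2r}\times\mathbf{A}^{d-r}$ defined by $\pi=0$ and
\[v_i\,(u_{i+1}-\epsilon_iu_i^Qv_i^{Q-1})=0\qquad(0\le i\le r).\]
Let $z$ be the point over $y$ where all the $v_i$ vanish, $u_1=0$ and $u_2=\dots=u_r=1$. For $i\ge1$ the second factor is a unit at $z$, because $Q>1$. So near $z$ the equations become
\[v_1=\dots=v_r=0,\qquad v_0\,(u_1-\epsilon_0v_0^{Q-1})=0.\]
They define two smooth branches of dimension $d$. The branch $v_0=0$ lies over $S$, so it is $Z_S$. On the other branch $x_1=\dots=x_r=0$, while $x_0=v_0$ is generically nonzero; so it is $Z_{S_1}$ for a stratum $S_1$ of depth $r-1$. Take
\[(g_1,\dots,g_d)=(u_1,\ u_2-1,\dots,u_r-1,\ t_1,\dots,t_{d-r}).\]
The function $u_1$ divides $\pi$. It is a coordinate on the first branch and equals $\epsilon_0v_0^{Q-1}$ on the second, which gives the two multiplicities.
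\end{proof}

\subsection{The trace formula}
A correspondence $\Gamma\in CH^d(X\times X')_\Q$ induces a map $\Gamma_*:H^*(X)\to H^*(X')$. The Chern character $K_0(X\times X')_\Q\to CH^*(X\times X')_\Q$ is bijective \cite[Ex.~15.2.16]{fulton}, and $K_0(W)\to K_0(X\times X')$ is onto because $W$ is regular. So we may choose $\xi\in K_0(W)_\Q$ such that $\Gamma=\ch_d(\xi|_{X\times X'})$.

\begin{thm}\label{t1.2}
We have
\[\tr\bigl(\sigma\circ\Gamma_*\mid H^*(X)\bigr)=\sum_S(1-Q)^{r(S)}\deg\bigl(\ch_d(\xi)\cap[Z_S]\bigr),\]
where $S$ runs through the strata of $Y$. In particular, this trace is a rational number independent of $l$.
\end{thm}

We use the classical complexes of nearby cycles $R\Psi\Q_l$ of $\sX$, $\sX'$ and $W$, denoted by $\Psi$, $\Psi'$ and $\Psi_W$. They have a unit $\Q_l\to\Psi$ and a product $\Psi\otimes\Psi\to\Psi$. The functor $R\Psi$ commutes with proper direct images \cite[XIII]{SGA7} and with external tensor products \cite[Th.~4.7]{illusie}. Hence
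\begin{equation}\label{eq1.4}
H^*(Y,\Psi)=H^*(X),\qquad R\rho_*\Psi_W=\Psi\boxtimes\Psi'.
\end{equation}

\begin{proof}
1) \emph{The trace can be computed on $Z$.} The projection $w$ extends to the models and identifies $w^*\Psi$ with $\Psi'$. The composite $w\circ\Fr$ is the absolute $Q$-Frobenius of $Y$, which acts as the identity on \'etale sheaves and on their cohomology \cite[XV, \S2]{SGA5}. Hence $\Fr^*\Psi'=\Psi$, compatibly with units, and $\Fr^*:H^*(Y',\Psi')\to H^*(Y,\Psi)$ is the map $\sigma$. By \eqref{eq1.4} and proper base change along the graph of $\Fr$, we obtain a map
\[\lambda:H^*(Z,\Psi_W)=H^*(Y,\Psi\otimes\Fr^*\Psi')=H^*(Y,\Psi\otimes\Psi)\to H^*(X).\]

A class $\gamma\in H^{2d}(X\times X')(d)$ is a class on the special fibre of $W$ with coefficients in $\Psi_W(d)$, so it can be restricted to $Z$. We claim that
\begin{equation}\label{eq1.5}
\tr(\sigma\circ\gamma_*)=\int_X\lambda(\gamma|_Z).
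\end{equation}
We may assume $\gamma=b\times c$, with $b\in H^{2d-i}(X)(d)$ and $c\in H^i(X')$. Then $\lambda(\gamma|_Z)=b\cup\sigma c$ by construction. On the other hand, $\sigma\gamma_*(a)=(\int_Xa\cup b)\,\sigma c$, so the alternating trace is $(-1)^i\int_X\sigma c\cup b=\int_Xb\cup\sigma c$. This proves \eqref{eq1.5}.

Let $\mu$ be the linear form on $H^{2d}(Z,\Q_l(d))$ obtained by composing the unit $\Q_l\to\Psi_W$ with $\int_X\circ\lambda$. As $Z$ is proper of dimension $d$, the integrals over its $d$-dimensional components form a basis of the dual of this space. So
\[\mu=\sum_S\mu_S\int_{Z_S},\qquad\mu_S\in\Q_l.\]
The class of $\Gamma$ is the image of $\ch_d(\xi)\in H^{2d}(W,\Q_l(d))$. By \eqref{eq1.5}, the trace we want is therefore $\mu(\ch_d(\xi)|_Z)$. It remains to show that $\mu_S=(1-Q)^{r(S)}$.

2) \emph{Depth $0$.} The composite
\[H^*(Y,\Q_l)\to H^*(Z,\Psi_W)\xrightarrow{\lambda}H^*(X)\]
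is induced by the unit of $\Psi$, so it is the specialisation map. Trace maps commute with specialisation \cite[XVIII, 2.9]{SGA4} and $Y$ is reduced. Hence $\mu$ induces the form $\sum_i\int_{Y_i}$ on $H^{2d}(Y,\Q_l(d))$. The $Z_S$ of depth $0$ map birationally onto the $Y_i$, one for each $i$, and the others have images of dimension $<d$. Thus $\mu_S=1$ if $r(S)=0$.

3) \emph{Positive depth.} Take the data of Lemma \ref{l1.1}~c), and put $Z_U=Z\cap U$. Each $g_i$ has a Kummer class $\kappa_i\in H^1(Z_U[1/g_i],\Q_l(1))$, whose boundary is the divisor class $[g_i]\in H^2_{\{g_i=0\}}(Z_U,\Q_l(1))$. Consider
\[\theta=[g_1]\cup\dots\cup[g_d]\in H^{2d}_{\{z\}}(Z_U,\Q_l(d))=H^{2d}_{\{z\}}(Z,\Q_l(d)).\]
Its integral is $1$ on $Z_S$, $Q-1$ on $Z_{S_1}$, and $0$ on the other components.

Since $g_1$ is invertible on the generic fibre of $U$, its Kummer class there defines an element of $H^1(Z_U,\Psi_W(1))$. This element extends the image of $\kappa_1$, as both come from the Kummer class on $U[1/g_1]$. So $[g_1]$ maps to $0$ in $H^2_{\{g_1=0\}}(Z_U,\Psi_W(1))$, and therefore $\theta$ maps to $0$ in $H^{2d}_{\{z\}}(Z,\Psi_W(d))$. Consequently
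\[0=\mu(\theta)=\mu_S+(Q-1)\mu_{S_1},\]
and we conclude by induction on the depth.
\end{proof}

\begin{rk}
The weight $(1-Q)^r$ is familiar: it is the trace of Frobenius on the stalk of $\Psi$ at a rational point of depth $r$ \cite{rz}. The theorem says that the same weights serve for every correspondence.
\end{rk}

\section{The case of a local field}\label{s2}

We keep $F$, $k$ and $l$ as in \S\ref{s1.1}, and write $I\subset G_F$ for the inertia group.

\subsection{A theorem of Saito}
Part a) below is due to Saito \cite{saito}, and to Ochiai \cite{ochiai} when $\Gamma$ is the diagonal. Part b) is well known.

\begin{thm}\label{t2.1}
Let $X_0$ be a smooth projective $F$-variety of pure dimension $d$, and let $\sigma\in G_F$ have degree $n>0$.\\
a) For $\Gamma\in CH^d(X_0\times X_0)_\Q$, the number $\tr(\sigma\Gamma_*\mid H^*(X_0))$ is rational and independent of $l$.\\
b) The eigenvalues of $\sigma$ on each $H^i(X_0)$ are Weil $q^n$-numbers.
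\end{thm}

\begin{proof}
By de Jong \cite[Th.~6.5]{dJ}, each geometric component of $X_0$ has an alteration with a projective strictly semistable model over the integers of some finite extension of $F$. Such a model becomes strictly semistable again after any further finite extension, by blowing up in the special fibre (\cite{hartl}, \cite[Lemma 1.11]{saito}). So we find a finite normal extension $F'/F$, a scheme $\sX$ as in \S\ref{s1.1} defined over the integers of $F'$, and an $F'$-morphism $g:X\to X_0$ which is an alteration over each component. Dividing the graph of $g$ by its degree on each component gives a correspondence $h$ with $h_*g^*=1$.

a) Let $g':X'\to X_0$ be the conjugate of $g$. Then $g^*\sigma=\sigma g'^*$, whence
\[\tr(\sigma\Gamma_*\mid H^*(X_0))=\tr(g^*\sigma\Gamma_*h_*\mid H^*(X))=\tr(\sigma\circ g'^*\Gamma_*h_*\mid H^*(X)).\]
The map $g'^*\Gamma_*h_*$ is induced by a correspondence from $X$ to $X'$ which does not depend on $l$. Apply Theorem \ref{t1.2}.

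b) We may replace $\sigma$ by a power lying in $G_{F'}$, and $X_0$ by $X$. Inertia then acts trivially on the cohomology sheaves of $\Psi$, which are
\[\mathcal{H}^j(\Psi)=\Bigl(\textstyle\bigwedge^j\bigl((\bigoplus_i\Q_{l,Y_i})/\Q_{l,Y}\bigr)\Bigr)(-j)\]
(\cite{rz}, \cite[\S3]{illusie}). These sheaves are pointwise pure. By \cite[3.3.4]{WeilII}, the eigenvalues of Frobenius on the compactly supported cohomology of a pointwise pure sheaf are Weil numbers. The spectral sequence $H^i(Y,\mathcal{H}^j(\Psi))\Rightarrow H^{i+j}(X)$ finishes the proof.
\end{proof}

\subsection{Inertia invariants}
By Grothendieck's monodromy theorem \cite[Appendix]{st}, an open subgroup of $I$ acts unipotently on any $l$-adic representation $V$ of $G_F$. Hence $I$ acts on the semi-simplification $V^\sss$ through a finite quotient. Define a homomorphism
\[\Upsilon:K_l(F)\to K_l(k),\qquad [V]\mapsto[(V^\sss)^I].\]

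\begin{lemma}\label{l2.2}
a) $\Upsilon$ commutes with Tate twists, duals, and induction from finite extensions.\\
b) $[H^*(I,V)]=\Upsilon V-\Upsilon V(-1)$.\\
c) If $\sigma$ lifts the geometric Frobenius $\phi\in G_k$, then $\tr(\phi^n\mid\Upsilon V)$ is the mean value of the locally constant function $\tau\mapsto\tr(\sigma^n\tau\mid V)$ on $I$.
\end{lemma}

\begin{proof}
All the assertions are additive in $V$, so we may assume that $I$ acts through a finite quotient. This condition is stable under the three operations of a). On such representations, taking invariants is exact, so $\Upsilon V=[V^I]$; moreover, averaging over $I$ is a projector onto $V^I\simeq V_I$. This gives c) and the first two cases of a). For the third, $(\Ind V)^I=\Ind(V^{I'})$, where $I'$ is the inertia group of the extension: both sides are right adjoint to the same restriction functor. Finally, b) holds because $H^1(I,V)=V_I(-1)$ and $H^i(I,V)=0$ for $i>1$.
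\end{proof}

\section{$L$-functions of motives over a global field}\label{s3}

\subsection{The $l$-adic Euler characteristic}\label{s3.1}
Let $K^p$ be the perfect closure of $K$. Base change identifies $\DM_\gm(K,\Q)$ with $\DM_\gm(K^p,\Q)$ \cite[Prop.~4.5]{adj}. Over a perfect field, $\Phi$ is fully faithful and, by Bondarko (\cite[Cor.~6.4.3]{b1}, \cite[\S3.1]{b2}), induces an isomorphism
\begin{equation}\label{eq3.1}
K_0(\Chow(K^p,\Q))\xrightarrow{\sim}K_0(\DM_\gm(K^p,\Q)).
\end{equation}
The relations are given by direct sums on the left and by exact triangles on the right. For $l\ne\operatorname{char}K$, there is therefore a unique homomorphism
\[R_l:K_0(\DM_\gm(K,\Q))\to K_l(K)\]
sending $\Phi(N)^*$ to the class of the $l$-adic cohomology $H^*(N)$, for every Chow motive $N$. It satisfies
\begin{equation}\label{eq3.2}
R_l(M^*)=R_l(M)^*,\quad R_l(M(1))=R_l(M)(1),\quad R_l(f_!M')=\Ind R_l(M').
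\end{equation}
Indeed, it suffices to check this on Chow motives over the perfect closures. The first two identities are then clear. The functor $f_!$ is left adjoint to $f^*$ and sends the motive of a variety to the motive of the same scheme over the smaller field. So on Chow motives it is restriction of scalars, whose effect on cohomology is induction.

A Chow motive over $K^p$ is defined over a finite radicial extension of $K$. Passing to such an extension changes neither the Galois group, nor the places, nor their residue fields. Hence, to prove an assertion on the $R_l(M)$ which is stable under sums and differences, we may assume that for all $l$
\begin{equation}\label{eq3.3}
R_l(M)=[e_*H^*(X)(m)],
\end{equation}
where $X$ is smooth, projective and equidimensional over $K$, $e$ is an idempotent correspondence and $m\in\Z$.

\subsection{Euler factors}
For $E\in K_l(\F_q)$, put
\[L(E,t)=\det(1-t\phi\mid E)^{-1}=\exp\sum_{n\ge1}\tr(\phi^n\mid E)\frac{t^n}{n}.\]
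We have the elementary identities
\begin{equation}\label{eq3.4}
L(E(1),t)=L(E,t/q),\qquad L(\Ind E',t)=L(E',t^a)\quad\text{for }E'\in K_l(\F_{q^a}).
\end{equation}
Let $\Upsilon_v$ be restriction to $G_{K_v}$ followed by $\Upsilon$. Definition \eqref{eq0} reads $L_v^\near(M,s)=L(\Upsilon_vR_l(M),N(v)^{-s})$.

\begin{thm}\label{t3.1}
$L_v^\near(M,s)$ is an $N(v)$-Euler factor, independent of $l\nmid N(v)$.
\end{thm}

\begin{proof}
Assume \eqref{eq3.3}. By Theorem \ref{t2.1}~a) with $\Gamma=e$, every element of $G_{K_v}$ of positive degree has a rational trace on $R_l(M)$, independent of $l$. By Lemma \ref{l2.2}~c), the same is true of $\tr(\phi_v^n\mid\Upsilon_vR_l(M))$ for $n>0$. So the series $L(\Upsilon_vR_l(M),t)$ is independent of $l$ and lies in $\Q[[t]]\cap\Q_l(t)\subset\Q(t)$. Its zeroes and poles are Weil numbers by Theorem \ref{t2.1}~b).
\end{proof}

\subsection{The other properties}
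\emph{Multiplicativity} holds place by place, since $R_l$ and $\Upsilon_v$ are homomorphisms.

The formula for \emph{Tate twists} follows from \eqref{eq3.2}, Lemma \ref{l2.2}~a) and \eqref{eq3.4}. So does \emph{inductivity}: by Mackey's formula, the restriction of $\Ind R_l(M')$ to $G_{K_v}$ is the sum of the representations induced from the places $v'\mid v$, whence
\[L_v^\near(f_!M',s)=\prod_{v'\mid v}L_{v'}^\near(M',s).\]

For \emph{normalisation}, let $N$ be a twist of the motive cut out by a projector on a variety with a smooth projective model at $v$. Then $N_v$ is the same twist of the motive cut out on the special fibre by the specialised projector. Cycle classes commute with specialisation, so smooth and proper base change shows that $H^*(N)$ is unramified at $v$ and isomorphic to $H^*(N_v)$. Hence $\Upsilon_vR_l(\Phi(N)^*)=[H^*(N_v)]$, and the Lefschetz formula over the residue field gives $L_v^\near(\Phi(N)^*,s)=\zeta(N_v,s)$.

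For \emph{convergence}, assume \eqref{eq3.3}, fix $l$, and put $b=\sum_i\dim H^i(X)$ and $c=\dim X-m$. If $v\nmid l$ is a place of good reduction for $X$, the local factor is a product of at most $b$ terms $(1-\alpha N(v)^{-s})^{\pm1}$, with $|\alpha|\le N(v)^c$ by \cite{WeilI}. The product over these places is majorised coefficientwise by $\zeta_K(s-c)^b$. Each of the finitely many other factors is a power series in $N(v)^{-s}$ with a positive radius of convergence, by Theorem \ref{t3.1}.

At an \emph{archimedean place}, the Betti cohomology of a Chow motive $N$ is a graded Hodge structure, with an involution if the place is real. Serre's gamma factor \cite[\S3]{serre} takes direct sums of such structures to products. So $\Phi(N)^*\mapsto\prod_i\Gamma(H^i(N),s)^{(-1)^i}$ extends, by \eqref{eq3.1}, to the required function $\Gamma_v(M,s)$.

\section{The functional equation over a function field}\label{s4}

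Let $K=\F_q(C)$, where $C$ is a smooth, projective, geometrically connected curve of genus $g$, and put $V=R_l(M)$. By \eqref{eq3.3} and \cite{WeilI}, $V$ is a $\Z$-linear combination of pointwise pure lisse sheaves on some dense open subset $j:U\hookrightarrow C$. Write $\bar U=U\otimes\bar\F_q$ and $r_v=\rk\Upsilon_vV$.

\begin{thm}\label{t4.1}
$L^\near(M,s)$ is a $q$-Euler factor, and
\[L^\near(M^*,1-s)=A\,(-q^{-s})^B\,L^\near(M,s),\]
where
\begin{align*}
A&=\det(\phi\mid H^*(\bar U,V))\prod_{v\notin U}(-1)^{(\deg v-1)r_v}N(v)^{r_v}\det(\phi_v\mid\Upsilon_vV),\\
B&=\chi(\bar U,V)+\sum_{v\notin U}r_v\deg v.
\end{align*}
Moreover $A\in\Q^*$, and $A$ and $B$ depend neither on $l$ nor on $U$.
\end{thm}

\begin{proof}
In $K_l(\F_q)$, put
\[D(V)=\sum_{v\notin U}\Ind\Upsilon_vV,\qquad E(V)=[H_c^*(\bar U,V)]+D(V).\]
Grothendieck's trace formula \cite[XV]{SGA5} and \eqref{eq3.4} give $L^\near(M,s)=L(E(V),t)$, with $t=q^{-s}$. This function lies in $\Q[[t]]\cap\Q_l(t)\subset\Q(t)$. Its zeroes and poles are Weil $q$-numbers, by \cite[3.3.4]{WeilII} and Theorem \ref{t3.1}.

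The cone of $j_!V\to Rj_*V$ has stalk $R\Gamma(I_v,V)$ at $v\notin U$. By Lemma \ref{l2.2}~b), we get $[H^*(\bar U,V)]=[H^*_c(\bar U,V)]+D(V)-D(V)(-1)$, that is,
\begin{equation}\label{eq4.1}
E(V)=[H^*(\bar U,V)]+D(V)(-1).
\end{equation}
Dualising, and using Poincar\'e duality and Lemma \ref{l2.2}~a), we find $E(V)^*=E(V^*)(1)$. Therefore
\[L^\near(M^*,1-s)=L(E(V)^*,t^{-1})=\det(\phi\mid E(V))\,(-t)^{\rk E(V)}L(E(V),t).\]
By \eqref{eq4.1} and \eqref{eq3.4}, the determinant is $A$ and the rank is $B$. The last assertion holds because both $L$-functions lie in $\Q(t)$ and depend only on $M$.
\end{proof}

This completes the proof of the Main Theorem. The constants are the $l$-adic expressions of those in \cite[Th.~10.1]{kahn}, up to the sign of $A$; we have written $(-q^{-s})^B$ for the symbol $(-q)^{-Bs}$ used there.

We also obtain an answer to \cite[Question 10.2]{kahn}, which could equally be deduced from \cite{saito}.

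\begin{cor}
The integer $a_v(M)=\rk V-r_v+\Sw_vV$ is independent of $l$, and
\[B=(2-2g)\rk V-\sum_va_v(M)\deg v.\]
\end{cor}

\begin{proof}
Let $\sigma$ lift $\phi_v$, and let $\tau\in I_v$. By Theorem \ref{t2.1}~a), the function
\[\sum_{n\ge1}\tr(\sigma^n\tau\mid V)\,t^n=\tr\bigl(t\sigma(1-t\sigma)^{-1}\tau\mid V\bigr)\]
lies in $\Q(t)$ and is independent of $l$. Its value at infinity is $-\tr(\tau\mid V)$. So the character of $V$ on $I_v$ is independent of $l$, and so is the Artin conductor of this character, which is $a_v(M)$. The expression for $B$ follows from the Grothendieck--Ogg--Shafarevich formula \cite[X]{SGA5}:
\[\chi(\bar U,V)=(2-2g)\rk V-\sum_{v\notin U}(\rk V+\Sw_vV)\deg v.\qedhere\]
\end{proof}

\section{Comparison with the motivic definition}\label{s5}

The definition in \cite{kahn} is phrased in terms of motives over a base, so they must appear in the comparison. Let $i$ and $j$ be the inclusions of the closed and generic points in the spectrum of the local ring at $v$. For a motive $P$ over the residue field, with Frobenius endomorphism $F_P$, Kahn sets
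\[\zeta(P,s)=\exp\sum_{n\ge1}\tr(F_P^{-n})\frac{N(v)^{-ns}}{n}.\]
He extracts his local factor from $\zeta(i^*j_*M,s)$ and identifies it with $\zeta(\Upsilon^{\mathrm{mot}}_vM,s)$ \cite[Def.~9.6, Th.~9.7]{kahn}. Here $\Upsilon_v^{\mathrm{mot}}$ is Ayoub's unipotent nearby cycle functor.

\begin{prop}
The factor \eqref{eq0} is the only power series in $N(v)^{-s}$ with constant term $1$ such that
\begin{equation}\label{eq5.1}
L_v^\near(M,s)/L_v^\near(M,s-1)=\zeta(i^*j_*M,s).
\end{equation}
It is equal to $\zeta(\Upsilon_v^{\mathrm{mot}}M,s)$.
\end{prop}

\begin{proof}
The $l$-adic realisation of \cite{ayoub} is a triangulated $\otimes$-functor which commutes with $i^*j_*$. It is the usual realisation on Chow motives, so it induces $R_l$ on $K_0$. It preserves traces and sends $F_P^{-1}$ to $\phi_v$. Hence $\zeta(i^*j_*M,s)=L([H^*(I_v,R_l(M))],N(v)^{-s})$, and \eqref{eq5.1} follows from Lemma \ref{l2.2}~b).

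Passing from a series $h(t)$ to $h(t)/h(N(v)t)$ multiplies the $n$-th coefficient of its logarithm by $1-N(v)^n\ne0$. This proves uniqueness. Finally, $\zeta(\Upsilon_v^{\mathrm{mot}}M,s)$ also solves \eqref{eq5.1}, in view of the exact triangle of \cite[Th.~11.16]{ayoub}:
\[i^*j_*M\to\Upsilon_v^{\mathrm{mot}}M\to\Upsilon_v^{\mathrm{mot}}M(-1)\xrightarrow{+1}.\qedhere\]
\end{proof}

\begin{rk}
In \cite[Def.~9.6]{kahn}, equation \eqref{eq5.1} is printed with $s+1$ in place of $s-1$. This is a slip of sign. For the unit motive the right hand side is $(1-N(v)^{1-s})/(1-N(v)^{-s})$, so the normalisation property requires $s-1$, as does \cite[Th.~9.7]{kahn}.
\end{rk}

\end{document}
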